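\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\le{\leqslant} \def\ge{\geqslant}
\def\d{{\,{\rm d}}}
\def\bQ{\mathbb Q} \def\bR{\mathbb R} \def\bZ{\mathbb Z}
\def\bx{\mathbf x} \def\by{\mathbf y}
\def\fm{\mathfrak m} \def\fp{\mathfrak p}
\def\fG{\mathfrak G} \def\fM{\mathfrak M}

\begin{document}
\title[Thin families of diagonal forms]{A short proof of the asymptotic formula for thin families of diagonal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D72, 11E76, 11P55}
\keywords{Hardy--Littlewood method, diagonal forms, singular series}

\begin{abstract}
We give a short proof of Chow's asymptotic formula for the number of zeros in a one-parameter family of diagonal forms, in a wider range. It rests on a pointwise estimate for the two largest Weyl sums. The theorems on the mean and variance of the singular series then follow from periodic approximation and one local computation.
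\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

When the coefficients of a diagonal form grow with the box in which its zeros are counted, the expected main term shrinks, and the error terms in the circle method must shrink with it. Chow \cite{Cho2013} achieved this for one-parameter polynomial families, and went on to study the mean and variance of the singular series. Our purpose is to prove his theorems more simply.

Fix $k \ge 3$ and polynomials $h_1,\ldots,h_s \in \bZ[t]$ of a common degree $d \ge 1$, pairwise coprime over $\bQ$ and without integer roots. Call their leading coefficients $c_1,\ldots,c_s$; if $k$ is even, we require both signs to occur among these. Let $N(B,t)$ count the $\bx \in \bZ^s \cap [-B,B]^s$ with
\begin{equation} \label{start}
h_1(t)x_1^k + \ldots + h_s(t)x_s^k = 0.
\end{equation}
The parameter $t$ is a positive integer not exceeding $B^\delta$, where $\delta>0$ is fixed. The hypothesis in \cite{Cho2013} is that
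\begin{equation} \label{old}
s \ge 2^k+1,\ \ d\delta < 2^{1-k} \qquad \text{or} \qquad s \ge 2k^2-2,\ \ d\delta < 1/3.
\end{equation}
We instead let $(w,u)$ be either $(2^{k-1},2^k)$ or $(k^2-k,k^2+k)$, and assume throughout that
\begin{equation} \label{new}
s > 2w, \qquad d\delta < \min\{(s-u)/w,\ k-2\}.
\end{equation}
The first pair covers the first case of \eqref{old}. The second pair covers the second case, because $s \ge 2k^2-2$ then gives $s>2w$ and $(s-u)/w \ge 1-2/w \ge 2/3$.

Write $S(q,a) = \sum_{m=1}^q e(am^k/q)$, and put
\[
\fG(t,q) = q^{-s} \sum_{\substack{b=1 \\ (b,q)=1}}^q \prod_{i=1}^s S(q,bh_i(t)), \qquad \fG(t) = \sum_{q=1}^\infty \fG(t,q).
\]
The main result contains \cite[Theorem 1.1]{Cho2013}.

\begin{thm} \label{main}
There are constants $C,\eta>0$ such that, for all integers $t$ with $1 \le t \le B^\delta$,
\begin{equation} \label{mainEq}
N(B,t)t^dB^{k-s} = C\fG(t) + O(B^{-\eta}+t^{-1}).
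\end{equation}
In particular, $N(B,t)t^d = C\fG(t)B^{s-k}+O(B^{s-k-\eta})$ for $B^\eta \ll t \le B^\delta$.
\end{thm}

The next two statements contain \cite[Theorems 1.2 and 1.4]{Cho2013}. Put
\[
\fG = \sum_{q=1}^\infty q^{-1} \sum_{t=1}^q \fG(t,q).
\]

\begin{thm} \label{average}
The constant $K = C\fG$ is positive, and for all integers $T$ with $1 \le T \le B^\delta$ we have
\[
T^{-1}\sum_{t \le T} N(B,t)t^dB^{k-s} = K + O(B^{-\eta}+T^{-1/2}).
\]
\end{thm}

\begin{thm} \label{variance}
As $T \to \infty$, the quantity $T^{-1}\sum_{t \le T}(\fG(t)-\fG)^2$ tends to a finite positive limit.
\end{thm}

Chow proves the last theorem for irreducible $h_i$. We do not need this restriction, so the hypothesis of zero variance in \cite[Proposition 1.3]{Cho2013} is never satisfied.

The idea behind Theorem \ref{main} is as follows. If one of the $s$ Weyl sums is large at $\alpha$, then $\alpha$ is close to a fraction whose denominator may have size $t^d$ or more. If two are large, then the two fractions coincide, and since the two coefficients are essentially coprime the factor $t^d$ is no longer lost. We therefore look only at the two largest sums. The resulting bound is integrable down to very short major arcs, on which it suffices to compare a sum with an integral.

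Let us compare this with earlier work. In \cite{Cho2013}, which was prompted by work of Br\"udern and Dietmann \cite{BD}, every Weyl sum is made small on the minor arcs. The major arcs then have denominators of order up to $t^dB$, and require the square-root error term of \cite[Theorem 4.1]{Vau1997} together with a further use of mean values. Each case of \eqref{old} has its own dissection, and the singular integral is evaluated through a bounded variation argument, separately for odd and even $k$. None of these steps is needed here. We also dispense with the Euler products for the two moments and with the Frobenius density theorem. Other asymptotic formulae uniform in the coefficients are due to Blomer and Br\"udern \cite{BB2018} and to Browning and Yamagishi \cite{BY2021}. Their error terms lose powers of the coefficients, and are not designed for the ranges \eqref{old}.

Several of our ingredients are borrowed. Reading Weyl's inequality as a dichotomy is familiar from Birch \cite{Bir1962}, and our major arc analysis is the textbook one \cite[Chapter 2]{Vau1997}. The interpretation of the singular integral as a density is also standard. The uniform bound \eqref{series} is Chow's, as are the ideas of comparing $p$-adic densities at one large prime and of using the Chevalley--Warning theorem to do so. For a related treatment of moments of singular series, see Kowalski \cite{Kow2011}. For the first pair $(w,u)$, our minor arc estimate uses only the classical inequalities of Weyl and Hua. For the second we quote their counterparts from Vinogradov's mean value theorem. This is merely a convenience: at the end of \S\ref{CM} we explain why the older estimates quoted in \cite{Cho2013} would serve equally well in the range \eqref{old}.

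Theorems \ref{main}, \ref{average} and \ref{variance} are proved in \S\ref{CM}, \S\ref{AverageSS} and \S\ref{SMA} respectively. As usual $e(x)=e^{2\pi i x}$, the letter $p$ denotes a prime, and $\tau$ is the divisor function. Implied constants may depend on $k$, $\delta$, the polynomials $h_i$ and a small positive number $\eps$, but never on $B$, $t$ or $T$.

\section{The circle method}
\label{CM}

Put $f(\gamma) = \sum_{|x| \le B} e(\gamma x^k)$. We use two standard estimates, valid for each $\eps>0$. If $(b,q)=1$ and $|\gamma-b/q| \le q^{-2}$, then
\begin{equation} \label{Weyl}
f(\gamma) \ll B^{1+\eps}(q^{-1}+B^{-1}+qB^{-k})^{1/w}.
\end{equation}
Moreover,
\begin{equation} \label{Hua}
\int_0^1 |f(\gamma)|^u \d\gamma \ll B^{u-k+\eps}.
\end{equation}
For the first pair $(w,u)$ these are Weyl's inequality and Hua's lemma \cite[Lemmas 2.4 and 2.5]{Vau1997}. For the second they are the usual consequences of Vinogradov's mean value theorem \cite{BDG2016, Woo2019}; see \cite[Theorems 5 and 10]{Bou2017} or \cite[\S 2.2]{BY2021}. In both cases \eqref{new} gives $s>u$ and $(s-1)/k \ge 2w/k \ge 8/3$.

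We may suppose that $B$ is large. Write
\[
a_i = h_i(t), \qquad D = |a_1 \cdots a_s|, \qquad X = t^dB^k, \qquad \kappa = s/(2w) > 1.
\]
As $h_i$ has no integer root, $|a_i| \asymp t^d$. By coprimality, some fixed positive integer $R$ lies in all of the ideals $h_i\bZ[t]+h_j\bZ[t]$ with $i \ne j$, so
\begin{equation} \label{coprime}
(a_i,a_j) \mid R \qquad (i \ne j).
\end{equation}
Our starting point is the identity
\[
N(B,t) = \int_0^1 F(\alpha) \d\alpha, \qquad \text{where } F(\alpha) = f(a_1\alpha) \cdots f(a_s\alpha).
\]

\begin{lemma} \label{two}
Let $\eps>0$, let $B$ be sufficiently large, and let $\alpha \in \bR$. Then either
\begin{equation} \label{small}
|F(\alpha)| \le B^{(s-u)(1-1/w+\eps)} \sum_{i=1}^s |f(a_i\alpha)|^u,
\end{equation}
or we can write $\alpha = b/q+\beta/X$, with $q \ge 1$, $(b,q)=1$ and $\beta \in \bR$, so that
\begin{equation} \label{large}
F(\alpha) \ll B^{s+s\eps} \Big( \frac{(q,D)}{q^2(1+|\beta|)^2} \Big)^\kappa.
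\end{equation}
\end{lemma}

\begin{proof}
Relabel so that $|f(a_1\alpha)| \ge \ldots \ge |f(a_s\alpha)|$. If $|f(a_2\alpha)| \le B^{1-1/w+\eps}$ then \eqref{small} holds. Otherwise, for $i=1,2$, we have
\[
|f(a_i\alpha)| = B^{1+\eps}H_i^{-1/w} \qquad \text{with } 1 \le H_i < B.
\]
Dirichlet's theorem provides coprime integers $b_i,q_i$ with
\[
1 \le q_i \le B^k/H_i, \qquad |q_ia_i\alpha-b_i| \le H_iB^{-k}.
\]
In fact $q_i \le H_i$, for otherwise \eqref{Weyl} would give $f(a_i\alpha) \ll B^{1+\eps/2}H_i^{-1/w}$. Consequently
\[
b_1q_2a_2-b_2q_1a_1 = q_1a_1(q_2a_2\alpha-b_2) - q_2a_2(q_1a_1\alpha-b_1) \ll t^dB^{2-k}.
\]
Since $d\delta<k-2$, this integer is zero. Thus the two fractions $b_i/(q_ia_i)$ have a common value, say $b/q$ in lowest terms. From $b_i/q_i = a_ib/q$ we get $q_i = q/(q,a_i)$. Hence, with $\beta = X(\alpha-b/q)$,
\[
2H_i \ge q_i + B^k|q_ia_i\alpha-b_i| = q_i(1+|a_i\beta|t^{-d}) \gg \frac{q(1+|\beta|)}{(q,a_i)}.
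\]
The numbers $(q,a_1)$ and $(q,a_2)$ have greatest common divisor dividing $R$ and least common multiple dividing $(q,D)$, so their product is at most $R(q,D)$. Now \eqref{large} follows from
\[
|F(\alpha)| \le |f(a_1\alpha)f(a_2\alpha)|^{s/2} = B^{s+s\eps}(H_1H_2)^{-\kappa}. \qedhere
\]
\end{proof}

Put $Q = B^{1/6}$. Let $\fM \subseteq \bR/\bZ$ be the union of the arcs
\[
\{b/q+\beta/X : |\beta| \le Q\} \qquad (1 \le b \le q \le Q,\ (b,q)=1),
\]
which are disjoint because $2Q^3<X$, and let $\fm$ be its complement.

If $\alpha = b/q+\beta/X \in \fm$ then $q(1+|\beta|)>Q$, so the right side of \eqref{large} is at most
\[
B^{s+s\eps}Q^{1-\kappa}(q,D)^\kappa q^{-1-\kappa}(1+|\beta|)^{-1-\kappa}.
\]
We integrate this over all real $\beta$, with $\d\alpha = X^{-1}\d\beta$, and sum over $b$ modulo $q$ and over all $q$. Sorting by the value of $(q,D)$ shows that
\[
\sum_{q=1}^\infty \Big( \frac{(q,D)}q \Big)^\kappa \le \tau(D)\zeta(\kappa) \ll B^\eps.
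\]
The right side of \eqref{small} is integrated by means of \eqref{Hua} and periodicity. Altogether,
\begin{equation} \label{minor}
XB^{-s}\int_\fm |F(\alpha)| \d\alpha \ll B^{(s+1)\eps} \big( Q^{1-\kappa} + B^{d\delta-(s-u)/w} \big).
\end{equation}
By \eqref{new}, this is bounded by a negative power of $B$ once $\eps$ is small enough.

Next let $\alpha = b/q+\beta/X$ with $q, |\beta| \le Q$. Put $\lambda_i = a_it^{-d}$ and
\[
v(\beta) = \int_{-1}^1 e(\beta y^k) \d y.
\]
We have $e(a_i\alpha x^k) = e(a_ibx^k/q)\,e(\lambda_i\beta(x/B)^k)$, and the second factor has total variation $O(Q)$ on $[-B,B]$. Comparing its sum over each residue class modulo $q$ with an integral gives
\[
f(a_i\alpha) = Bq^{-1}S(q,a_ib)v(\lambda_i\beta) + O(Q^2).
\]
As $\fM$ has measure $O(Q^3/X)$ and $Q^5/B = Q^{-1}$, it follows that
\begin{equation} \label{major}
XB^{-s}\int_\fM F(\alpha) \d\alpha = \sum_{q \le Q}\fG(t,q) \int_{-Q}^Q \prod_{i=1}^s v(\lambda_i\beta) \d\beta + O(Q^{-1}).
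\end{equation}

To complete the sum and the integral, recall from \cite[Theorems 4.2 and 7.3]{Vau1997} the elementary bounds
\begin{equation} \label{classical}
q^{-1}S(q,a) \ll ((q,a)/q)^{1/k}, \qquad v(\beta) \ll (1+|\beta|)^{-1/k}.
\end{equation}
For each $p$, the relation \eqref{coprime} shows that at most one $a_i$ has larger $p$-adic valuation than $R$. So $\prod_i (q,a_i)$ divides $R^{s-1}q$, and
\begin{equation} \label{series}
\fG(t,q) \ll q^{1-(s-1)/k} \le q^{-5/3}.
\end{equation}
This argument applies uniformly to all $t \in \bZ$. Since $|\lambda_i| \asymp 1$, the right side of \eqref{major} is therefore
\begin{equation} \label{completed}
\fG(t)J(t) + O(Q^{-2/3}), \qquad \text{where } J(t) = \int_\bR \prod_{i=1}^s v(\lambda_i\beta) \d\beta,
\end{equation}
and both $\fG(t)$ and $J(t)$ are bounded.

\begin{lemma} \label{integral}
The number $C = \int_\bR \prod_i v(c_i\beta) \d\beta$ is positive, and we have $J(t) = C+O(1/t)$.
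\end{lemma}

\begin{proof}
For the estimate we may take $t$ large. Then $\lambda_i = c_i\rho_i^k$ with real $\rho_i = 1+O(1/t)$, and so, uniformly in $\beta$,
\[
v(\lambda_i\beta) = \rho_i^{-1}\int_{-\rho_i}^{\rho_i} e(c_i\beta y^k) \d y = v(c_i\beta)+O(1/t).
\]
Replace the factors in $J(t)$ one at a time. Each replacement costs $O(1/t)$, since by \eqref{classical} the other $s-1$ factors have product $O((1+|\beta|)^{-8/3})$.

Let $\Phi(\by) = \sum_i c_iy_i^k$. The image under $\Phi$ of Lebesgue measure on $[-1,1]^s$ has the integrable Fourier transform $\prod_i v(c_i\beta)$. By Fourier inversion it has a continuous density, whose value at $0$ is $C$. Thus
\[
C = \lim_{\theta \to 0^+} (2\theta)^{-1}\, \mathrm{vol}\{\by \in [-1,1]^s : |\Phi(\by)| \le \theta\}.
\]
As $k$ is odd or the $c_i$ take both signs, $\Phi$ has a zero $\by \ne \mathbf 0$ in the open cube. There $\nabla\Phi \ne \mathbf 0$, so $\Phi$ may be used as a local coordinate, and the volume is $\gg \theta$. Hence $C>0$.
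\end{proof}

Since $XB^{-s} = t^dB^{k-s}$, Theorem \ref{main} follows on adding \eqref{minor} to \eqref{major} and applying \eqref{completed} and Lemma \ref{integral}.

We end with the remark promised in the introduction, which is not used elsewhere. Let $\fp$ be the set of $\gamma$ having no approximation with $q \le B/(2k)$ and $|q\gamma-b| \le B^{1-k}/(2k)$. For $s \ge 2k^2-2$, the results of Wooley \cite[\S 10]{Woo2013} used in \cite{Cho2013} bound the integral of $|f|^s$ by $O(B^{s-k+\eps})$ over $[0,1]$ and by $O(B^{s-k-1+\eps})$ over $\fp \cap [0,1]$. Order the sums as in Lemma \ref{two}. If $a_j\alpha \in \fp$ for some $j \le 2$, then $|F(\alpha)| \le |f(a_1\alpha)||f(a_j\alpha)|^{s-1}$, and by H\"older's inequality such $\alpha$ contribute $O(B^{s-k-1+1/s+\eps})$. Otherwise \cite[Theorem 4.1]{Vau1997} and \eqref{classical} give $f(a_i\alpha) \ll BH_i^{-1/k}$ for $i=1,2$, with $H_i = q_i+B^k|q_ia_i\alpha-b_i| \le B$, and the same proof yields \eqref{large} with $\kappa = s/(2k)$. This suffices when $d\delta<1-1/s$.

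\section{Averaging the singular series}
\label{AverageSS}

Each $\fG(t,q)$ has period $q$ in $t$. By \eqref{series}, the function $\fG(t)$ is therefore a uniform limit of periodic functions on $\bZ$.

\begin{lemma} \label{mean}
Let $g: \bZ \to [0,\infty)$ be a uniform limit of periodic functions, and not identically zero. Then $T^{-1}\sum_{t \le T} g(t)$ tends to a finite positive limit.
\end{lemma}

\begin{proof}
Periodic functions have mean values, and this property passes to uniform limits. If $g(t_0) = 3\theta>0$, choose a periodic function lying everywhere within $\theta$ of $g$. Then $g \ge \theta$ on the residue class of $t_0$ modulo its period, so the mean value of $g$ is positive.
\end{proof}

We recall some classical facts from \cite[Chapters 5 and 8]{Dav2005}. The terms $\fG(t,q)$ are multiplicative in $q$, so there is an absolutely convergent product
\[
\fG(t) = \prod_p \sigma_p(t), \qquad \sigma_p(t) = \sum_{j=0}^\infty \fG(t,p^j).
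\]
If $\mu$ is the Haar probability measure on $\bZ_p^s$, then
\begin{equation} \label{density}
\sum_{j=0}^r \fG(t,p^j) = p^r \mu\Big\{\bx \in \bZ_p^s : \sum_{i=1}^s h_i(t)x_i^k \equiv 0 \bmod p^r\Big\}.
\end{equation}
Finally, $\sigma_p(t)>0$ whenever \eqref{start} has a nontrivial $p$-adic solution. Such a solution always exists if $s>k^2$, by Davenport and Lewis \cite{DL1963}, and if $k=3$ and $s \ge 7$, by Lewis \cite{Lew1957}. Our assumption $s>2w$ gives $s>k^2$ for $k \ge 4$ and $s \ge 9$ for $k=3$. Hence $\sigma_p(t)>0$ and $\fG(t)>0$ for all $t \in \bZ$.

By periodicity and \eqref{series},
\[
T^{-1}\sum_{t \le T}\fG(t,q) - q^{-1}\sum_{t \le q}\fG(t,q) \ll q^{-5/3}\min(1,q/T) \le T^{-1/2}q^{-7/6}.
\]
Summing over $q$ gives $T^{-1}\sum_{t \le T}\fG(t) = \fG+O(T^{-1/2})$, and $\fG>0$ by Lemma \ref{mean}. Averaging \eqref{mainEq} over $t \le T$ now proves Theorem \ref{average}.

\section{The second moment}
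\label{SMA}

The function $(\fG(t)-\fG)^2$ is also a uniform limit of periodic functions. By Lemma \ref{mean}, Theorem \ref{variance} will follow once we know that $\fG(t)$ is not constant on $\bZ$.

We detect this at a single prime. By \eqref{series}, the series for $\sigma_p(t)$ defines a continuous function of $t \in \bZ_p$, and \eqref{density} remains valid there. Let $n(t)$ be the number of solutions of \eqref{start} modulo $p$ in which $x_1,\ldots,x_{s-1}$ are not all zero.

\begin{lemma} \label{local}
Let $t \in \bZ_p$, and suppose that $p \nmid kh_1(t) \cdots h_{s-1}(t)$. Then
\[
n(t) = \begin{cases}
(p^{s-1}-p^k)\sigma_p(t), & \text{if } h_s(t)=0, \\
(p^{s-1}-p^{k-1})\sigma_p(t), & \text{if } p^k \nmid h_s(t).
\end{cases}
\]
\end{lemma}

\begin{proof}
Take $r>k$ in \eqref{density}. The solutions counted by $n(t)$ are nonsingular, so by Hensel's lemma their lifts contribute $p^{1-s}n(t)$. In every other solution, $p$ divides $x_1,\ldots,x_{s-1}$. If $h_s(t)=0$, we divide these variables by $p$ and find that the contribution of such solutions tends to $p^{k-s+1}\sigma_p(t)$ as $r \to \infty$. If $p^k \nmid h_s(t)$, the congruence forces $p \mid x_s$ as well, and the contribution tends to $p^{k-s}\sigma_p(t)$.
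\end{proof}

Suppose for a contradiction that $\fG(t)$ is constant. Then so is each $\sigma_p(t)$. Indeed, given $t \in \bZ$, choose integers $t_m \equiv t \bmod p^m$ divisible by every $q \le m$ prime to $p$. By \eqref{series}, as $m \to \infty$,
\[
\fG(0) = \fG(t_m) = \sigma_p(t_m)\sum_{p \nmid q}\fG(t_m,q) \longrightarrow \sigma_p(t)\,\frac{\fG(0)}{\sigma_p(0)}.
\]
Thus $\sigma_p(t)$ takes the single value $\sigma = \sigma_p(0)>0$ on $\bZ$, and by continuity on $\bZ_p$.

Let $g \in \bZ[t]$ be a factor of $h_s$ that is irreducible over $\bQ$. Arbitrarily large primes divide values of $g$, by Schur's observation that $g(m!\,g(0))/g(0)$ is congruent to $1$ modulo $m!$. Take such a prime $p$, large enough that $p \nmid kRh_1(0) \cdots h_s(0)$ and that $g$ and $g'$ have no common root modulo $p$. Hensel's lemma gives $\xi \in \bZ_p$ with $g(\xi)=0$ and $p \nmid g'(\xi)$. Then $h_s(\xi)=0$, so $h_1(\xi),\ldots,h_{s-1}(\xi)$ are units by the definition of $R$, and Lemma \ref{local} gives
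\begin{equation} \label{root}
n(\xi) = (p^{s-1}-p^k)\sigma.
\end{equation}

If $h_s$ is irreducible, as in \cite{Cho2013}, we finish at once. Taking $g=h_s$, we have $p \,\|\, h_s(\xi+p)$, so $n(\xi+p) = (p^{s-1}-p^{k-1})\sigma$. This contradicts \eqref{root}, because $n(t)$ depends only on $t$ modulo $p$.

In general we compare \eqref{root} with $n(0) = (p^{s-1}-p^{k-1})\sigma$, obtaining
\[
(p^k-p^{k-1})\sigma = n(0)-n(\xi).
\]
Here $p \mid n(\xi)$, since $x_s$ is unconstrained at $t=\xi$. Also $n(0)+1$ is the total number of zeros modulo $p$ of a form of degree $k<s$ in $s$ variables, so it is divisible by $p$, by the Chevalley--Warning theorem. Hence $(p^k-p^{k-1})(\sigma-1)$ is an integer congruent to $-1$ modulo $p$, and so $|\sigma-1|>p^{-k}$. On the other hand, the Gauss sum bound $|S(p,a)| \le k\sqrt p$ for $p \nmid a$ (see \cite[Lemma 4.3]{Vau1997}) gives $n(0) = p^{s-1}+O(p^{s/2})$. As $s \ge 2k+3$, this implies
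\[
\sigma-1 \ll p^{1-s/2} \le p^{-k-1/2},
\]
a contradiction for large $p$. Theorem \ref{variance} is proved.

\end{document}
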